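# The approximability of maximally satisfying lower quotas in stable matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Hospitals/Residents problem with ties, Makino, Miyazaki and Yokoi approximate the maximum total satisfaction of lower quotas within about $n/3$, where $n$ is the number of residents. We improve this to $n/(c\log n)$ for every constant $c$. We also raise the NP-hardness bound from $n^{1/4-\varepsilon}$ to $n^{1-\varepsilon}$. For uniform quotas $[\ell,u]$, we prove that their ratio $1+u/(2\ell)$ is optimal under the Unique Games Conjecture. The case $\ell=u=1$ shows that $3/2$ is the optimal ratio for maximum stable matching with ties. This was previously known only under stronger conjectures.

## 1. Introduction

An instance of **HRT-MSLQ** has a set $R$ of $n$ residents, a set $H$ of hospitals, and a set of mutually acceptable pairs. Each agent ranks its acceptable partners, with ties allowed. Each hospital has integer quotas $0\le\ell(h)\le u(h)\le n$. We assume $u(h)\ge1$, since a hospital of capacity zero only adds a constant to the objective.

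A *matching* $M$ assigns each resident to at most one acceptable hospital, with $|M(h)|\le u(h)$. The hospital is *full* if equality holds. An acceptable pair $(r,h)$ *blocks* $M$ if both of the following hold:

- $r$ is unmatched or strictly prefers $h$ to $M(r)$;
- $h$ is not full or strictly prefers $r$ to a member of $M(h)$.

A matching with no blocking pair is *stable*. The goal is a stable matching maximizing
$$s(M)=\sum_{h\in H}s_M(h),\qquad s_M(h)=\min\{1,|M(h)|/\ell(h)\},$$
where $s_M(h)=1$ if $\ell(h)=0$. We write OPT for the maximum.

Three special cases have been studied. In the *master-list model*, all residents' lists are restrictions of one list. In the *uniform model*, all hospitals have quotas $[\ell,u]$, and $\theta=u/\ell$. In the *marriage model*, all upper quotas are 1. The case $\ell=u=1$ is **MAX-SMTI**, the problem of finding a largest stable matching with ties and incomplete lists.

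### Previous results

Goko et al. [7] introduced HRT-MSLQ for complete lists. They gave a ratio $\phi(n)\sim n/3$ and proved NP-hardness of approximation within $n^{1/4-\varepsilon}$.

Makino, Miyazaki and Yokoi [12] treated incomplete lists. Their algorithm Triple Proposal achieves $\phi(n)$ in the general and master-list models, $1+\theta/2$ in the uniform model, and $3/2$ in the marriage model. Under the Unique Games Conjecture (UGC), they proved hardness $1+\theta/3-\varepsilon$ for the uniform model. They asked for the gaps in all four models to be closed. I know of no later improvement for the general or master-list models, or for $\theta>1$.

MAX-SMTI has a $3/2$-approximation [13, 10]. Yanagisawa [17] proved hardness $4/3-\varepsilon$ under UGC. Dudycz, Manurangsi and Marcinkowski [5] obtained $3/2-\varepsilon$ under either of two stronger assumptions: the Small Set Expansion Hypothesis or the Strong UGC.

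### New results

**Theorem 1.** For every $1\le\rho\le n$, HRT-MSLQ has a deterministic $\rho$-approximation algorithm running in time $2^{O(n/\rho)}\operatorname{poly}(n,|H|)$. In particular, for every constant $c\ge1$, the ratio $\max\{1,n/(c\log n)\}$ is achievable in polynomial time.

**Theorem 2.** Fix $\varepsilon>0$.

- (a) Approximating HRT-MSLQ within $n^{1-\varepsilon}$ is NP-hard.
- (b) A polynomial-time $O(n/(\log n)^{1+\varepsilon})$-approximation would decide 3SAT with $m$ clauses in time $2^{O(m^\gamma)}$ for some $\gamma<1$.

Both statements hold when residents have lists of length four drawn from a strict master list. Both also hold for complete lists, without a master list.

**Theorem 3.** Assume UGC. For all fixed integers $1\le\ell\le u$ and every $\varepsilon>0$, approximating the uniform model within $1+\theta/2-\varepsilon$ is NP-hard. In particular, approximating MAX-SMTI or the marriage model within $3/2-\varepsilon$ is NP-hard.

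| Model | Previous ratio | New ratio | Previous hardness | New hardness |
|---|---|---|---|---|
| General, master list | $\sim n/3$ | $n/(c\log n)$ | $n^{1/4-\varepsilon}$ | $n^{1-\varepsilon}$ |
| Uniform (under UGC) | $1+\theta/2$ | same | $1+\theta/3-\varepsilon$ | $1+\theta/2-\varepsilon$ |
| Marriage, MAX-SMTI (under UGC) | $3/2$ | same | $4/3-\varepsilon$ | $3/2-\varepsilon$ |

A proof of UGC was recently announced [15]. Our proofs do not depend on it, but its main theorem supplies exactly the hypothesis used here. Given that theorem, the NP-hardness in Theorem 3 is unconditional.

Refutations of the Exponential Time Hypothesis have also been announced (see [11]). We do not use that hypothesis: the consequence in Theorem 2(b) is much stronger than a $2^{o(m)}$-time algorithm.

The next three sections are independent, and their notation is local.

## 2. The algorithm

Put $b=\lfloor(\rho-1)/2\rfloor$, so that $2b+1\le\rho<3(b+1)$. Call a hospital *big* if $u(h)>b$, and *small* otherwise. In any matching, at most
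$$k=\lfloor n/(b+1)\rfloor$$
big hospitals are full.

We guess approximate admission thresholds for the big hospitals from a small sample of residents. We then optimize subject to these thresholds, ignoring blocking pairs at small hospitals. Finally, we repair the result to a stable matching.

### 2.1 Thresholds and repair

Represent the preferences of $h$ by numbers $p_h(r)\in\{1,\dots,n\}$, where larger is better and ties receive equal numbers. A *threshold vector* is a vector $t\in\{0,\dots,n\}^H$ that vanishes on small hospitals. An acceptable pair $(r,h)$ is *$t$-admissible* if

1. $p_h(r)\ge t_h$, and
2. $p_{h'}(r)\le t_{h'}$ for every big $h'$ that $r$ strictly prefers to $h$.

For a matching $X$, define
$$\operatorname{vac}_t(X)=\sum_{h:\,t_h>0}\bigl(u(h)-|X(h)|\bigr),\qquad \operatorname{sm}(X)=\sum_{h\text{ small}}|X(h)|.$$
Write $x^+=\max\{x,0\}$.

**Lemma 4.** Given a matching $X$ of $t$-admissible pairs, one can find in polynomial time a stable matching $M$ such that
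$$\sum_h\bigl(|X(h)|-|M(h)|\bigr)^+\le \operatorname{vac}_t(X)+\operatorname{sm}(M).$$

*Proof.* Break every tie so that an agent's $X$-partners come first within the tie. Run Gale–Shapley on the whole instance with these refined lists. Its output $M$ is also stable for the original lists.

Let $P$ be the set of residents matched in both matchings who rank $M(r)$ ahead of $X(r)$. Since $X(r)$ comes first in its tie, this preference is strict in the original list too. Put $\operatorname{in}(h)=|P\cap M(h)|$ and $\operatorname{out}(h)=|P\cap X(h)|$. Each of these sums to $|P|$ over all hospitals.

Suppose $h$ is big and $r'\in P\cap M(h)$. Admissibility gives $t_h\ge p_h(r')\ge1$, and $p_h(r)\ge t_h$ for all $r\in X(h)$. Hence:

$(*)$ If $h$ is big and $r'\in P\cap M(h)$, then $t_h>0$, and the refined list of $h$ places all of $X(h)$ ahead of $r'$.

Let $e(h)=|M(h)|$ if $h$ is small, $e(h)=u(h)-|X(h)|$ if $t_h>0$, and $e(h)=0$ otherwise. The lemma follows by summing over $h$ the inequality
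$$\bigl(|X(h)|-|M(h)|\bigr)^++\operatorname{in}(h)-\operatorname{out}(h)\le e(h),\tag{1}$$
which we now prove.

*Case 1: $X(h)\setminus M(h)\subseteq P$.* Then $\operatorname{out}(h)=|X(h)\setminus M(h)|$, while $\operatorname{in}(h)\le|M(h)\setminus X(h)|$. Thus $\operatorname{in}(h)-\operatorname{out}(h)\le|M(h)|-|X(h)|$.

If $|M(h)|\le|X(h)|$, the left side of (1) is at most zero. Otherwise it is at most $\min\{\operatorname{in}(h),|M(h)|-|X(h)|\}$. This is at most $e(h)$ when $h$ is small or $t_h>0$. For every other hospital, $\operatorname{in}(h)=0$ by $(*)$.

*Case 2: some $r\in X(h)\setminus M(h)$ is not in $P$.* Then $r$ is unmatched in $M$ or ranks $h$ ahead of $M(r)$. By stability for the refined lists, $h$ is full in $M$ and ranks all of $M(h)$ ahead of $r$. So the first term of (1) vanishes. If $h$ is big, $(*)$ gives $\operatorname{in}(h)=0$. If $h$ is small, $\operatorname{in}(h)\le e(h)$. ∎

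To pay for errors in the thresholds, we add a bonus for filling big hospitals:
$$w(X)=s(X)+b\sum_{h\text{ big}}\frac{|X(h)|}{u(h)}.$$
The contribution of $h$ to $w$ is a nondecreasing concave function of $|X(h)|$, with increments at most 2.

For $X$ and $M$ as in Lemma 4, it follows that
$$w(X)-2\operatorname{vac}_t(X)\ \le\ w(M)+2\operatorname{sm}(M)\ \le\ (2b+1)\,s(M).\tag{2}$$
The second inequality uses $|M(h)|\le u(h)s_M(h)$, together with $u(h)\le b$ for small hospitals.

For fixed $t$, we can maximize the left side of (2) over matchings of $t$-admissible pairs in polynomial time. Indeed, it is a sum of concave functions of the numbers $|X(h)|$. Give $h$ a total of $u(h)$ seats, weight them by the successive increments of its function, and find a maximum-weight matching of residents to seats.

### 2.2 A sample generates few threshold vectors

For each resident, fix a strict order on her acceptable big hospitals that refines her preferences. Let $S\subseteq R$. A choice of a possibly empty prefix $Q_r$ of this order for each $r\in S$ *generates* the threshold vector
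$$t_h=\max\{p_h(r):r\in S,\ h\in Q_r\},\qquad\max\emptyset=0.$$
Let $\mathcal T(S)$ be the set of generated vectors with at most $k$ nonzero coordinates.

Karlin, Oveis Gharan and Weber [8] proved that, for an absolute constant $C$, a stable marriage instance with $k$ agents per side and complete strict lists has at most $C^k$ stable matchings.

The bound extends to strict incomplete lists with at most $k$ men and any number of women. All stable matchings of such an instance cover the same agents [6]. Delete the other agents, and append the missing partners to the ends of the lists. Every original stable matching is then perfect and still stable.

The next lemma adapts an encoding that Miyazaki and Tamaki [14] used in their exact algorithm for MAX-SMTI.

**Lemma 5.** We have $|\mathcal T(S)|\le\binom{|S|+k}{k}C^k$. The set $\mathcal T(S)$ can be listed in time $2^{O(|S|+k)}\operatorname{poly}(n,|H|)$.

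*Proof.* Fix a tie-breaking of the hospitals' lists. Consider prefixes generating $t\in\mathcal T(S)$. For each $h$ with $t_h>0$, let $\mu(h)$ be its best resident among those $r\in S$ with $h\in Q_r$. The map $\mu$ determines $t$.

Put $c_r=|\mu^{-1}(r)|$. Since $\sum_r c_r\le k$, there are at most $\binom{|S|+k}{k}$ possible vectors $c$.

Given $c$, form a marriage instance whose women are the big hospitals and whose men are clones $r^1,\dots,r^{c_r}$ of each $r\in S$. Clones inherit the strict list of $r$. Each hospital replaces $r$ in its list by $r^1,\dots,r^{c_r}$, in this order. This instance depends only on $c$.

Match $r^i$ to the $i$-th best hospital in $\mu^{-1}(r)$. If $r^i$ prefers $h$ to its partner, then $h\in Q_r$, because $Q_r$ is a prefix. So $h$ is matched to a clone of a better resident or to an earlier clone of $r$. The matching is therefore stable. It determines $\mu$, so each $c$ accounts for at most $C^k$ vectors $t$.

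To list $\mathcal T(S)$, start with the zero vector and add the members of $S$ one at a time. Combine every current vector with every prefix of the new resident, taking coordinatewise maxima. Discard duplicates and vectors with more than $k$ nonzero coordinates. Supports only grow, so nothing needed is lost. Every intermediate family obeys the same size bound. ∎

### 2.3 Choosing the sample

For a sequence $L$ of distinct residents, let $\operatorname{miss}(L,S)$ be the length of its longest prefix disjoint from $S$.

**Lemma 6.** One can construct in polynomial time a family $\mathcal S$ of subsets of $R$, each of size at most $300n/(b+1)$, with the following property. For any sequences $L_1,\dots,L_j$, each consisting of distinct residents, some $S\in\mathcal S$ satisfies
$$\sum_{i=1}^j\operatorname{miss}(L_i,S)\le bj/4.$$

*Proof.* If $b<48$, take $\mathcal S=\{R\}$. Otherwise choose a power of two $p\le1$ with $48/b\le p<96/b$.

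Embed $R$ in a field $\mathbb F$ of characteristic two with $n\le|\mathbb F|<2n$. Fix $Z\subseteq\mathbb F$ of size $p|\mathbb F|$, which is an integer because $1/p\le n$. For a uniformly random polynomial $f$ of degree at most three, let $S=\{r:f(r)\in Z\}$. There are $O(n^4)$ outcomes. The events $r\in S$ have probability $p$ and are 4-wise independent.

Let $Y$ count the sampled residents among the first $i$ entries of $L$, and put $\nu=pi$. Then $\mathbb E(Y-\nu)^4\le\nu+3\nu^2$, so $\Pr[Y=0]\le\min\{1,4/\nu^2\}$. Consequently,
$$\mathbb E\operatorname{miss}(L,S)\le\int_0^\infty\min\{1,4/(px)^2\}\,dx=4/p.$$

By Markov's inequality, with probability at least $1/3$ we have both $|S|\le3pn$ and $\sum_i\operatorname{miss}(L_i,S)\le12j/p\le bj/4$. Let $\mathcal S$ consist of the outcomes of size at most $3pn$, and note that $3pn\le300n/(b+1)$. ∎

### 2.4 Proof of Theorem 1

For every $S\in\mathcal S$ and $t\in\mathcal T(S)$, find a matching $X$ of $t$-admissible pairs maximizing $w(X)-2\operatorname{vac}_t(X)$, and apply Lemma 4. Return the best stable matching found. By Lemmas 5 and 6, the running time is $2^{O(n/\rho)}\operatorname{poly}(n,|H|)$.

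Let $M^*$ be optimal. For a resident matched in $M^*$, let $Q_r$ be the set of big hospitals she strictly prefers to $M^*(r)$. For an unmatched resident, put $Q_r=\emptyset$. These sets are prefixes.

Let $F=\bigcup_rQ_r$ and $j=|F|$. By stability, all hospitals in $F$ are full in $M^*$. Hence
$$j\le k\qquad\text{and}\qquad w(M^*)\ge\mathrm{OPT}+bj.$$

For $h\in F$, let $L_h$ list the residents with $h\in Q_r$ in nonincreasing order of $p_h$. Choose $S$ for these sequences by Lemma 6. Let $W$ be the union of their longest prefixes disjoint from $S$, so $|W|\le bj/4$. Let $t$ be generated by $(Q_r)_{r\in S}$. Its support lies in $F$, so $t\in\mathcal T(S)$.

Obtain $X'$ from $M^*$ by unassigning the residents in $W$. Every pair $(r,h)\in X'$ is $t$-admissible:

1. If $t_h>0$, then $t_h=p_h(r')$ for some $r'$ who strictly prefers $h$ to $M^*(r')$. Stability gives $p_h(r)\ge p_h(r')$.
2. If $h'\in Q_r$, then some member of $S$ occurs no later than $r$ in $L_{h'}$, since $r\notin W$. Hence $p_{h'}(r)\le t_{h'}$.

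Moreover, $w(X')\ge w(M^*)-2|W|$ and $\operatorname{vac}_t(X')\le|W|$. Thus
$$w(X')-2\operatorname{vac}_t(X')\ge\mathrm{OPT}+bj-4|W|\ge\mathrm{OPT}.$$
The matching $X$ computed for this $t$ does at least as well. By (2), its repair has score at least $\mathrm{OPT}/(2b+1)\ge\mathrm{OPT}/\rho$. ∎

## 3. Hardness for general quotas

Take a formula with $m$ clauses, each having three literal occurrences, with repetitions allowed. Let $d_x\ge1$ be the number of occurrences of variable $x$, so $\sum_xd_x=3m$. Let $\mathrm{sat}$ be the maximum number of simultaneously satisfiable clauses. Fix integers $B\ge1$ and $1\le a<m$.

Every hospital below has $\ell(h)=u(h)$ and is indifferent among its acceptable residents.

| Hospital | Quota |
|---|---|
| $z_c$, for each clause $c$ | $2B$ |
| $z_x$, for each variable $x$ | $d_xB$ |
| $y_\lambda$, for each variable $x$ and $\lambda\in\{x,\bar x\}$ | $d_xB$ |
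| $g$ | $aB$ |
| a private hospital $h_r$, for each resident $r$ | $1$ |

There are two kinds of resident groups:

- For each occurrence of a literal $\lambda$ in a clause $c$, there are $B$ residents with list $z_c\succ y_\lambda\succ g\succ h_r$.
- For each variable $x$ and $\lambda\in\{x,\bar x\}$, there are $d_xB$ residents with list $z_x\succ y_\lambda\succ g\succ h_r$.

These lists follow a strict master list. There are $n=9mB$ residents and at most $10m+1\le11m$ nonprivate hospitals.

**Lemma 7.** $B(\mathrm{sat}-a)^+\le\mathrm{OPT}\le B(\mathrm{sat}-a)^++11m$.

*Proof.* Since hospitals are indifferent, a matching is stable exactly when every hospital that some resident prefers to her assignment is full. So the stable matchings are exactly the outcomes of the following process. In master-list order, each hospital keeps as many applicants as it can, chosen arbitrarily, and passes the rest to their next choices.

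Let $p$ record how many residents of each group are passed on by their first choice. The three coordinates of a clause sum to $B$, and the two coordinates of a variable $x$ sum to $d_xB$. Every integer point of this product of simplices is attainable.

Let $P_\lambda$ be the sum of the coordinates whose groups have second choice $y_\lambda$. The number of residents reaching $g$ is
$$\Phi(p)=\sum_x\ \sum_{\lambda\in\{x,\bar x\}}(P_\lambda-d_xB)^+.$$
This function is convex, so it attains its maximum at a vertex of the product of simplices.

At a vertex, each variable sends $d_xB$ residents to one of its literals, which we declare true. Each clause sends $B$ residents to one of its literals. A false literal receives at most $d_xB$ residents and passes on none. A true literal passes on $B$ residents for each clause that selected it. Hence $\max\Phi=B\cdot\mathrm{sat}$.

The maximum number of occupied private hospitals is therefore $B(\mathrm{sat}-a)^+$. All other hospitals together contribute between $0$ and $11m$. ∎

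**Proof of Theorem 2.** We may assume that $m$ is large.

(a) Take $a=m-1$ and $B=m^t$, where $t>2/\varepsilon$ is a fixed integer. Satisfiable formulas give $\mathrm{OPT}\ge m^t$, and unsatisfiable formulas give $\mathrm{OPT}\le11m$. Since $n=9m^{t+1}$, the gap $m^{t-1}/11$ exceeds $n^{1-\varepsilon}$.

(b) We use Dinur's quasilinear PCP theorem [1]. For an absolute constant $\delta\in(0,1)$, it transforms in polynomial time a 3CNF formula with $m_0$ clauses into one with $m\le m_0(\log m_0)^{O(1)}$ clauses. Satisfiable inputs give $\mathrm{sat}=m$, and unsatisfiable inputs give $\mathrm{sat}\le(1-\delta)m$.

Choose $\gamma_0$ with $1/(1+\varepsilon)<\gamma_0<1$, and put
$$a=\lfloor(1-\delta)m\rfloor,\qquad B=2^{\lceil m^{\gamma_0}\rceil}.$$
Lemma 7 gives a gap of at least $\delta B/11$, whereas
$$\frac{n}{(\log_2 n)^{1+\varepsilon}}\le\frac{9mB}{m^{\gamma_0(1+\varepsilon)}}=o(B).$$
The assumed algorithm therefore decides satisfiability in time $n^{O(1)}=2^{O(m^{\gamma_0})}$. This is $2^{O(m_0^\gamma)}$ for any $\gamma\in(\gamma_0,1)$.

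For complete lists, append all missing partners strictly below the existing ones. Each $h_r$ ranks $r$ uniquely first, so every stable matching gives $r$ either $h_r$ or something better. New pairs are therefore never used and never block, and the stable matchings are unchanged. ∎

## 4. Optimal hardness for uniform quotas

### 4.1 Reduction to small stable matchings

A *leveled graph* is a bipartite graph with sides $A,B$ of equal size $N$, in which every edge has a nonnegative integer *level*. Vertices prefer lower levels and are indifferent within a level.

A *fractional matching* $z$ gives the edges nonnegative weights that sum to at most 1 at each vertex. Its total weight is $|z|$. Call $z$ *stable* if every edge, of level $j$ say, has an endpoint at which the edges of level at most $j$ have total weight 1. For integral matchings, this is ordinary stability.

**Theorem 8.** Assume UGC. For every $\varepsilon\in(0,1/4)$, it is NP-hard to distinguish the following cases for a leveled graph.

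- **Yes:** some integral stable matching has size at most $(1/2+\varepsilon)N$.
- **No:** every stable fractional matching has weight at least $(1-\varepsilon)N$.

**Proof of Theorem 3 from Theorem 8.** Replace each $a\in A$ by $u$ residents, and make each $b\in B$ a hospital. Acceptability and preferences follow the edges and their levels. Give each copy of $a$ its own private hospital as a strictly last choice. Give each $b$ a further $u$ *filler* residents, who accept only $b$ and whom $b$ ranks strictly last. All quotas are $[\ell,u]$.

Let $M$ be a stable matching. Define $z_{ab}$ as the number of copies of $a$ assigned to $b$, divided by $u$. This fractional matching is stable. Otherwise, for some edge $ab$, a copy of $a$ strictly prefers $b$ to her assignment, while $b$ has a vacancy or a strictly worse resident.

Every $b$ is full, since otherwise one of its fillers blocks. Every copy not assigned within $B$ occupies her private hospital and contributes $1/\ell$. Thus
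$$s(M)=N+\theta(N-|z|).\tag{3}$$

Conversely, take an integral stable matching $z$. Send all copies of each matched $a$ to its partner, send the other copies to their private hospitals, and fill each unmatched $b$ with its fillers. The result is stable and satisfies (3).

So $\mathrm{OPT}\ge N(1+\theta/2-\theta\varepsilon)$ in the Yes case, and $\mathrm{OPT}\le N(1+\theta\varepsilon)$ in the No case. The ratio tends to $1+\theta/2$ as $\varepsilon\to0$. ∎

It remains to prove Theorem 8. We replace each vertex of a unique game by a long code on each side of the graph, and decode a labeling from the unmatched vertices. The use of small maximal matchings follows [5], and the use of matching edges inside a long code follows [4].

The difficulty is that the unmatched vertices of $A$ and those of $B$ might lie in different regions of the game. Expansion of the game would prevent this, but UGC does not provide expansion. We use preferences instead. Successive levels correspond to much longer random walks in the game, and some level carries little of the matching. At that scale, the earlier levels have moved weight only over short distances. The two unmatched sets must therefore be locally balanced.

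### 4.2 Tools

A *unique game* is a bipartite multigraph with sides $V,V'$, an alphabet $\Sigma$, and a permutation $\pi_e$ of $\Sigma$ on each edge. A labeling $\sigma$ satisfies $e=vv'$ if $\pi_e(\sigma(v))=\sigma(v')$. The *value*, written $\operatorname{val}$, is the largest fraction of edges that a labeling satisfies.

UGC [9], in its standard unweighted form, states the following. For every $\eta>0$, there is an alphabet for which distinguishing $\operatorname{val}\ge1-\eta$ from $\operatorname{val}\le\eta$ is NP-hard.

The first tool is a standard degree reduction, modeled on the zig-zag product [16].

**Lemma 9.** For every $\lambda>0$, there are an integer $d$ and a polynomial-time construction with the following properties. Given a bipartite multigraph $G$ without isolated vertices, it replaces each vertex $v$ by $\deg(v)$ copies. It replaces each edge $vw$ by $d$ edges between copies of $v$ and copies of $w$. The resulting multigraph $G'$ is $d$-regular.

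Let $f,g$ map the two sides of $G'$ into the unit ball of a Euclidean space, and let $\bar f,\bar g$ be their averages over copies. Attach any orthogonal map $O_e$ to each edge of $G$, and the same map to its replacements. Then
$$\Bigl|\mathbb E_{e=ab\in G'}\langle O_ef(a),g(b)\rangle-\mathbb E_{e=vw\in G}\langle O_e\bar f(v),\bar g(w)\rangle\Bigr|\le\lambda .$$

*Proof.* For some $d_0=d_0(\lambda)$, there are explicit $d_0$-regular multigraphs of every size whose walk operator is within $\lambda/2$ of the averaging operator in operator norm. To obtain them, take bounded-degree expanders of all sizes (see [1]), add loops, and take a constant power.

Name the copies of $v$ as $(v,e)$, for the edges $e$ at $v$, and put such an expander on them. For each $e=vw$, join every expander neighbor of $(v,e)$ to every expander neighbor of $(w,e)$, with multiplicity. These edges form $G'$, which is regular of degree $d=d_0^2$.

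Let $W$ denote the expander walk operator. The first expectation equals
$$\mathbb E_{e=vw\in G}\langle O_e(Wf)(v,e),(Wg)(w,e)\rangle.$$
For uniform $e$, each of $(v,e)$ and $(w,e)$ is uniform on its side. Both $\|Wf-\bar f\|_2$ and $\|Wg-\bar g\|_2$ are at most $\lambda/2$. Cauchy–Schwarz finishes the proof. ∎

In particular, **we may assume that the games in UGC are regular**. Apply Lemma 9, letting new edges inherit their constraints. The value does not decrease. For the other direction, represent labels by standard basis vectors and constraints by permutation matrices. Then $\bar f,\bar g$ describe an independent random labeling of the original game, so the value increases by at most $\lambda$.

Now fix a $\Delta$-regular game. A *$T$-walk* is a walk of $2T$ edges that starts, and hence ends, in $V$. For such a walk $\omega$ from $v$ to $w$, let $\pi_\omega$ be the composition of its constraints, inverted on steps from $V'$ to $V$. Random walks are uniformly distributed, and inner products of functions use uniform probability measures.

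Let $P$ be the transition operator of 1-walks on $V$. It is the product of a one-step averaging operator and its adjoint. Thus it is symmetric, has spectrum in $[0,1]$, and fixes constants.

**Lemma 10.** For all $T\ge1$ and all $\sigma,\sigma':V\to\Sigma$, a random $T$-walk $\omega$ from $v$ to $w$ satisfies
$$\Pr[\pi_\omega(\sigma(v))=\sigma'(w)]\le\operatorname{val}.$$

*Proof.* For $F:V\to\mathbb R^\Sigma$, let $(UF)(v')$ be the average of $\pi_eF(v)$ over the edges $e=vv'$ at $v'$. The operator $U$ is a contraction. Let $F,F'$ represent $\sigma,\sigma'$ by standard basis vectors. Each $(UF)(v')$ is a probability vector, so
$$\|UF\|^2\le\mathbb E_{v'}\max_i\,(UF)(v')_i\le\operatorname{val}.$$
The same holds for $F'$. The probability in question is
$$\langle F',(U^*U)^TF\rangle=\langle UF',(UU^*)^{T-1}UF\rangle\le\|UF'\|\,\|UF\|\le\operatorname{val}.\qquad∎$$

For $f:\mathbb Z_q^\Sigma\to[0,1]$, define the low-degree influence
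$$I_i^{\le k}(f)=\sum_{\alpha:\ \alpha_i\ne0,\ |\operatorname{supp}\alpha|\le k}|\hat f(\alpha)|^2.$$
Parseval's identity gives $\sum_iI_i^{\le k}(f)\le k$.

**Fact 11** (Dinur, Mossel and Regev [2, Theorem 3.1]). For every odd $q\ge3$ and every $\beta>0$, there are $\gamma,\kappa>0$ and $k\in\mathbb N$, independent of $\Sigma$, with the following property. Suppose $f,g:\mathbb Z_q^\Sigma\to[0,1]$ have means at least $\beta$, and
$$\mathbb E_{x\in\mathbb Z_q^\Sigma,\ \xi\in\{\pm1\}^\Sigma}\,f(x)g(x+\xi)<\gamma.$$
Then some coordinate $i$ has $I_i^{\le k}(f)\ge\kappa$ and $I_i^{\le k}(g)\ge\kappa$.

This is their theorem applied to the random walk on the $q$-cycle, whose nontrivial eigenvalues have absolute value at most $\cos(\pi/q)<1$. Their Gaussian lower bound is bounded away from zero when both means are at least $\beta$. The theorem builds on the invariance principle of [3].

### 4.3 The construction

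Given $\varepsilon$, choose constants in the following order.

1. Choose an odd $q\ge1/\varepsilon$. Put $\beta=\varepsilon^2/4$ and $L=\lceil1/\beta\rceil$.
2. Take $\gamma,\kappa,k$ from Fact 11.
3. Put $\lambda=\beta\gamma/2$, and take $d$ from Lemma 9.
4. Put $K=\lceil(Ld/\beta)^2\rceil$ and $T_j=K^j$ for $1\le j\le L$.
5. Choose $\eta>0$ with
$$\eta<\min\Bigl\{\frac{\varepsilon}{4LdT_L},\ \frac\beta2\Bigl(\frac\kappa k\Bigr)^2\Bigr\}.\tag{4}$$

It is important that $d$ depends on neither the walk lengths nor the alphabet.

Take a $\Delta$-regular game for which either $\operatorname{val}\ge1-\eta$ or $\operatorname{val}\le\eta$. Put $\Omega=\mathbb Z_q^\Sigma$, and let permutations act on $\Omega$ by $(\pi x)_{\pi(i)}=x_i$.

For $1\le j\le L$, define a bipartite multigraph $G_j$ on two copies of $V\times\Omega$. For every $T_j$-walk $\omega$ from $v$ to $w$, every $x\in\Omega$ and every $\xi\in\{\pm1\}^\Sigma$, join
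$$(v,x)\quad\text{to}\quad\bigl(w,\pi_\omega(x+\xi)\bigr)$$
with multiplicity $\Delta^{2(T_L-T_j)}$. Every $G_j$ is regular of the same degree $D=2^{|\Sigma|}\Delta^{2T_L}$.

Apply Lemma 9 to each $G_j$, indexing the copies of each vertex by $[D]$. This gives $d$-regular edge multisets $E_1,\dots,E_L$ between the same two sets $A,B$, each a copy of $V\times\Omega\times[D]$. Put $N=|A|$. Then $|E_j|=dN$, and a uniform edge of $E_j$ comes from a uniform $T_j$-walk.

Define one more edge set, $E_0$. It joins $(v,x,c)\in A$ to $(v,y,c)\in B$ whenever no coordinate $i$ has both $x_i$ and $y_i$ in
$$J=\{1,3,\dots,q-2\}.$$
The set $J$ has $(q-1)/2$ elements, no two of which are consecutive modulo $q$.

The leveled graph consists of all pairs occurring in $E_0,\dots,E_L$. The level of a pair is the least $j$ for which it occurs in $E_j$. For fixed $\varepsilon$, the construction takes deterministic polynomial time.

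### 4.4 Completeness

Suppose that $\sigma$ satisfies at least a $1-\eta$ fraction of the game's edges. Call a vertex $(v,x,c)$, on either side, *free* if $x_{\sigma(v)}\in J$.

Match each nonfree $(v,x,c)\in A$ to $(v,y,c)\in B$, where
$$y_{\sigma(v)}=x_{\sigma(v)},\qquad y_i=x_i+1\quad(i\ne\sigma(v)).$$
These pairs belong to $E_0$. They form a matching $M_0$ covering exactly the nonfree vertices. Its size is $\frac{q+1}{2q}N\le(1/2+\varepsilon/2)N$.

No edge of $E_0$ joins two free vertices. Consider an edge of $E_j$, $j\ge1$, whose walk satisfies $\pi_\omega(\sigma(v))=\sigma(w)$. Its endpoints $(v,x,c)$ and $(w,y,c')$ have $y_{\sigma(w)}=x_{\sigma(v)}\pm1$, so they are not both free.

Each step of a random walk uses a uniform game edge. Hence at most a $2T_j\eta$ fraction of the $T_j$-walks violate $\pi_\omega(\sigma(v))=\sigma(w)$. By (4), the number of edges joining free vertices is at most
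$$\sum_{j=1}^L2T_j\eta\, dN\le\varepsilon N/2.$$

Extend $M_0$ greedily, scanning the edges in nondecreasing order of level. Once an edge of level $j$ has been scanned, one of its endpoints is matched at level at most $j$. The result is therefore stable. Only edges between free vertices are added, so its size is at most $(1/2+\varepsilon)N$.

### 4.5 Soundness

Suppose that $z$ is a stable fractional matching with $|z|<(1-\varepsilon)N$. We show that $\operatorname{val}>\eta$.

Choose $j\in\{1,\dots,L\}$ such that the edges of level $j$ have total weight at most $N/L$. For $a\in A$, let $f(a)$ be 1 minus the weight at $a$ on edges of level at most $j$. Define $g$ on $B$ in the same way. Both functions take values in $[0,1]$ and have mean greater than $\varepsilon$. Every pair in $E_j$ has level at most $j$, so stability gives
$$f(a)g(b)=0\qquad\text{for all }ab\in E_j.\tag{5}$$

Let $f_v(x)$ and $g_v(x)$ be the averages of $f(v,x,c)$ and $g(v,x,c)$ over $c$. Put $\varphi(v)=\mathbb E_xf_v(x)$ and $\psi(v)=\mathbb E_xg_v(x)$.

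**Step 1: local balance.** We claim that
$$\langle\psi,P^{T_j}\varphi\rangle\ge2\beta.\tag{6}$$

Let $\chi=P^{T_j}\varphi$, which takes values in $[0,1]$. Since $P$ is positive semidefinite and fixes constants,
$$\langle\varphi,\chi\rangle\ge(\mathbb E\varphi)^2\ge\varepsilon^2=4\beta.\tag{7}$$

Write $v_a$ for the $V$-coordinate of a vertex $a$. The definitions of $f$ and $g$ give
$$\langle\varphi-\psi,\chi\rangle=\frac1N\sum_{ab:\ \operatorname{level}(ab)\le j}z_{ab}\bigl(\chi(v_b)-\chi(v_a)\bigr).\tag{8}$$
Level 0 contributes zero, because its edges have $v_a=v_b$. Level $j$ contributes at most $1/L\le\beta$.

Now let $1\le i<j$. For a random $T_i$-walk from $v$ to $w$,
$$\begin{aligned}
\mathbb E\bigl(\chi(v)-\chi(w)\bigr)^2
&=2\bigl\langle\varphi,P^{2T_j}(I-P^{T_i})\varphi\bigr\rangle\\
&\le2\max_{0\le\tau\le1}\tau^{2T_j}(1-\tau^{T_i})\ \le\ \frac{T_i}{T_j}\ \le\ \frac1K .
\end{aligned}$$
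Here we used $\|\varphi\|\le1$, $1-\tau^T\le T(1-\tau)$, and $\tau^m(1-\tau)\le1/m$.

Every edge of level $i$ occurs in $E_i$ and has weight at most 1. By Cauchy–Schwarz, level $i$ therefore contributes to (8) at most
$$\frac1N\sum_{ab\in E_i}|\chi(v_b)-\chi(v_a)|=d\;\mathbb E|\chi(v)-\chi(w)|\le\frac d{\sqrt K}\le\frac\beta L.$$
So (8) is at most $2\beta$. Together with (7), this proves (6).

**Step 2: decoding.** Let $\omega$ be a random $T_j$-walk from $v$ to $w$. By (6), $\mathbb E[\varphi(v)\psi(w)]\ge2\beta$. Hence, with probability at least $\beta$, the product is at least $\beta$. In that event, both $f_v$ and $g_w$ have mean at least $\beta$.

Define
$$C(\omega)=\mathbb E_{x,\xi}\,f_v(x)\,g_w\bigl(\pi_\omega(x+\xi)\bigr).$$
By (5) and the scalar case of Lemma 9, $\mathbb E\,C(\omega)\le\lambda=\beta\gamma/2$. Markov's inequality gives $\Pr[C(\omega)\ge\gamma]\le\beta/2$.

Thus, for at least a $\beta/2$ fraction of the walks, Fact 11 applies to $f_v$ and $x\mapsto g_w(\pi_\omega x)$. For each such walk, it gives a label $i$ with
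$$I_i^{\le k}(f_v)\ge\kappa\qquad\text{and}\qquad I_{\pi_\omega(i)}^{\le k}(g_w)\ge\kappa.$$

For each $v\in V$, choose $\sigma(v)$ uniformly from $\{i:I_i^{\le k}(f_v)\ge\kappa\}$ and $\sigma'(v)$ uniformly from $\{i:I_i^{\le k}(g_v)\ge\kappa\}$. Make all choices independently, using an arbitrary label when a set is empty. Each set has at most $k/\kappa$ elements. Therefore some choice of $\sigma,\sigma'$ satisfies
$$\Pr_\omega[\pi_\omega(\sigma(v))=\sigma'(w)]\ge\frac\beta2\Bigl(\frac\kappa k\Bigr)^2>\eta.$$
Lemma 10 now gives $\operatorname{val}>\eta$. This proves Theorem 8, and hence Theorem 3. ∎
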